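\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent\textbf{(Claim~#1)}}

\title{A renormalized large deviation principle for rough volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known large deviation principles (LDP) for rough volatility hold the Hurst index $H$ fixed and need $T^{2H}$ to be small, which fails at traded maturities $T$ when $H$ is close to zero. We prove a pathwise LDP that remains valid as $H\to0$, at any maturity, for volatility driven by a nonlinear stochastic Volterra equation. Its rate function differs from the classical one. First, we identify the local law of the volatility factor through a forward-backward stochastic differential equation. Second, we show that the LDP is governed by the covariance averaged over this law. Finally, we derive an implied volatility formula. For the rough Bergomi model it is the Forde--Zhang formula with the correlation $\rho$ replaced by $\rho\exp(-\eta^2T^{2H}/8)$, and its error vanishes with $\eta\sqrt{2H}\,T^H$, uniformly in the Hurst index, the maturity and the volatility of volatility $\eta$.
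\end{abstract}

\section{Introduction}
In a rough volatility model, the volatility of an asset is driven by a Volterra process with Hurst index $H<1/2$. These models reproduce the power law of the implied volatility skew, and both time series and option prices point to values of $H$ around $0.1$ \cite{GJR,BFG}. Away from the money, the main source of approximations is a large deviation principle (LDP). For diffusions, an LDP underlies the BBF formula \cite{BBF} and the leading term of the SABR formula \cite{SABR}. The rough counterpart is due to Forde and Zhang \cite{FZ}. It was extended by regularity structures \cite{BFGMS}, by weak convergence \cite{JP}, and by the partial rough paths of Fukasawa and Takano \cite{FT}, who state the goal as an implied volatility formula that can be used in practice.

All these results fix $H$, and this stands in the way of that goal. Consider the rough Bergomi model \cite{BFG},
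\begin{equation}\label{rB}
\begin{split}
\D S_t&=S_t\sqrt{V_t}\,\bigl(\rho\D W^1_t+\sqrt{1-\rho^2}\D W^2_t\bigr),\qquad S_0=1,\\
V_t&=\xi\exp\Bigl(\eta\sqrt{2H}\int_0^t(t-s)^{H-1/2}\D W^1_s-\tfrac12\eta^2t^{2H}\Bigr).
\end{split}
\end{equation}
At maturity $T$, the small parameter of the existing theory is $v=\eta^2T^{2H}$, the variance of $\log V_T$. The experiments in \cite{EFGR} likewise suggest $v<1$ as the range of short-time expansions. For the values $H=0.07$ and $\eta=1.9$ of \cite{BFG}, this means a maturity below one hour. The methods also degenerate as $H\to0$: the constructions in \cite{BFGMS,FT} use iterated integrals up to an order proportional to $1/H$.

We show that the relevant small parameter is
\[
\eps=\eta\sqrt{2H}\,T^H=\sqrt{2Hv},
\]
provided that the rate function is renormalized. After rescaling time to $[0,1]$, the models we treat are
\begin{equation}\label{model}
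\D S_t=\sigma(S_t)f(t,X_t)\D W_t,\qquad
X_t=x_0+\eps\int_0^t\kappa(t-s)g(X_s)\D W_s,
\end{equation}
where $X$ and $W$ are multidimensional and no nondegeneracy is needed for the LDP. We let $\eps\to0$ and let the kernel vary, so that $\eps^2\int_0^1\kappa^2$ tends to a limit $v$ that may be positive. The case $v=0$ contains the usual short-time and small-noise regimes. The case $v>0$ contains the limit $H\to0$ with all other parameters fixed. Our main results are a pathwise LDP (Theorem~\ref{ldp}) and an implied volatility formula (Theorem~\ref{iv}). They have the following consequences.
\begin{itemize}
\item[-] In the rough Bergomi model, the smile is that of \cite{FZ} with correlation $\rho e^{-v/8}$, uniformly in $(H,\eta,T)$ as $\eps\to0$ (Theorem~\ref{bergomi}). For the parameters above, $e^{-v/8}$ is $0.77$ at one week and $0.64$ at one year.
\item[-] The limits $T\to0$ and $H\to0$ of the rescaled smile do not commute.
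\item[-] In the quadratic rough Heston model \cite{GJuR}, the smile is multiplied by an explicit factor, which blows up exactly at the boundary of our hypotheses (Theorem~\ref{qrh}).
\end{itemize}
We do not obtain a rate of convergence. We also need $g$ to be Lipschitz, which excludes the affine rough Heston model; see \cite{FGS} for that model as $H\to0$.

The limit $H\to0$ was studied in \cite{NR,FFGS} through Gaussian multiplicative chaos, and \cite{FFGS} shows that the rough Bergomi skew flattens. Log-modulated and other very rough kernels are treated in \cite{BHP,Gul}. There the kernel is a fixed element of $L^2$, so the asymptotics have $v=0$. The next term in powers of $T^{2H}$ is computed for fixed $H$ in \cite{FGP}. A general first-order formula for bounded standardized strikes is given in \cite{F26}; our strikes reach $1/\eps$ standard deviations. We know of no published LDP for rough volatility with $v>0$, even when $X$ is Gaussian.

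The forward-backward equation used below was discovered by Dunlap and Gu \cite{DGu} for the two-dimensional stochastic heat equation, following the linear case \cite{CSZ}, and was developed by Dunlap and Graham \cite{DGr}. Those papers concern typical behavior, and Theorem~\ref{local} is a Volterra analogue of their one-point limit theorem. Hairer and Weber \cite{HW} showed for the Allen--Cahn equation that small-scale variance can leave a trace in a rate function. Our proof of the LDP follows the variational method \cite{BD,DE}, with feedback controls as in the study of multiscale diffusions \cite{DS}.

To explain the renormalization, take $g=(1,0)$, $x_0=0$ and $\kappa(t)=t^{H-1/2}$ in \eqref{model}. Time lags longer than $\eps$ contribute at most $\eps^2\log(1/\eps)$ to the variance of $X_t$, so the whole variance $v$ comes from shorter lags. A change of measure with entropy of order $\eps^{-2}$ can add a slowly varying function $u$ to $X$, but it cannot change the law of this fast part. Hence $X_t$ behaves locally like $u_t+\sqrt v\,G$, with $G$ standard normal. In \eqref{rB} with $\xi=1$, the price then sees the averages
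\[
\E\bigl[e^{u+\sqrt vG-v/2}\bigr]=e^u,\qquad
\rho\,\E\bigl[e^{(u+\sqrt vG-v/2)/2}\bigr]=\rho e^{-v/8}e^{u/2}
\]
as its variance and its covariance with $W^1$. This loss of correlation is familiar from fast mean reversion \cite{FPSS}. Here, however, one process is both the slow and the fast variable, with no gap between the scales. When $g$ is not constant, each scale also changes the coefficient felt by the next one. Moreover, the limiting kernel $t^{-1/2}$ is not square integrable, so $u$ can be unbounded.

Section~2 defines the renormalized covariance and states the local limit theorem. Section~3 states the LDP and its consequences for implied volatility. The proofs are in Section~4 and the appendices.

\section{A renormalized covariance}
\subsection{Definition}
Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $\{\F_t\}$. We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_p$ for the norm of $L^p(0,1)$, and $(\kappa*\phi)(t)=\int_0^t\kappa(t-s)\phi_s\D s$. We make the following assumptions.
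\begin{enumerate}
\item[(A1)] $0<\eps_n\to0$. The kernels $\kappa_n\in L^2(0,1)$ are nonincreasing, $0\le\kappa_n(t)\le t^{-1/2}$, $\kappa_n\to\kappa$ a.e., and $v_n:=\eps_n^2\|\kappa_n\|_2^2\to v\in[0,\infty)$.
\item[(A2)] $g:\R^e\to\R^{e\times d}$ has Lipschitz constant $L$, and $L^2v<1$.
\item[(A3)] $f_n,f:[0,1]\times\R^e\to\R^{1\times d}$ are measurable and continuous in $x$, and $f_n(t,\cdot)\to f(t,\cdot)$ locally uniformly for a.e.\ $t$. Moreover $|f_n|+|f|\le C\varpi(x)$, where either $\varpi(x)=1+|x|$, or $g$ is bounded and $\varpi(x)=\exp(c|x|)$ with $c\ge1$.
\end{enumerate}
The main example is $\kappa_n=\kappa_{H_n}$, where $\kappa_H(t):=t^{H-1/2}$ and $v_n=\eps_n^2/(2H_n)$. Shifted kernels $(t+\delta_n)^{-1/2}$ with $\eps_n^2\log(1/\delta_n)\to v$ are also covered. A Gaussian factor has $L=0$, so that $v$ is then arbitrary.

Fix $\bar v>v$ and $p>2$ with $(p-1)L^2\bar v<1$. Discarding finitely many $n$, we assume $v_n\le\bar v$. Let $X^{n,b}$ be the solution of
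\begin{equation}\label{sve}
X_t=b+\eps_n\int_0^t\kappa_n(t-s)g(X_s)\D W_s,\qquad t\in[0,1].
\end{equation}
Its well-posedness is recalled in Section~\ref{pf1}. The variance clock $q_n(t):=\eps_n^2\int_0^t\kappa_n^2$ satisfies
\begin{equation}\label{clock}
0\le q_n(t)-q_n(s)\le\eps_n^2\log(t/s),\qquad 0<s\le t.
\end{equation}

\begin{definition}[cf.\ \cite{DGu,DGr}]
A \emph{decoupling function} is a continuous map $J$ from $[0,v]\times\R^e$ to the nonnegative definite $e\times e$ matrices, Lipschitz in the second variable uniformly in the first, such that
\begin{equation}\label{fbsde}
J(q,b)^2=\E\bigl[gg^\top(\Gamma^{q,b}_q)\bigr],\quad\text{where}\quad
\Gamma^{q,b}_r=b+\int_0^rJ(q-r',\Gamma^{q,b}_{r'})\D B_{r'}.
\end{equation}
Here $B$ is an auxiliary $e$-dimensional Brownian motion.
\end{definition}

\subsection{The local law of the volatility factor}
Our first result is proved in Section~\ref{pf1}.

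\begin{theorem}\label{local}
Assume (A1) and (A2).
\begin{enumerate}
\item[(i)] There is a unique decoupling function.
\item[(ii)] If $b_n\to b$ and $q_n(t_n)\to q$, then the law of $X^{n,b_n}_{t_n}$ converges to that of $\Gamma^{q,b}_q$ in the quadratic Wasserstein distance $\mathcal W_2$.
\end{enumerate}
\end{theorem}

For symmetric nonnegative definite $g$, part (i) is contained in \cite{DGr}. Put $\Gamma^b:=\Gamma^{v,b}_v$. If $g$ is bounded then so is $J$, and standard SDE estimates give, in both cases of (A3),
\begin{equation}\label{gam}
\E|\Gamma^b-\Gamma^{b'}|^2\le C|b-b'|^2,\qquad \E[\varpi(\Gamma^b)^p]\le C\varpi(b)^p.
\end{equation}

\begin{definition}
Let $F_n(t,x)$ and $F(t,x)$ be the $(e+1)\times d$ matrices obtained by appending the rows $f_n(t,x)$ and $f(t,x)$ to $g(x)$. The \emph{renormalized covariance} is
\[
\Theta(t,b):=\E\bigl[FF^\top(t,\Gamma^b)\bigr].
\]
Its last diagonal entry is $\Theta_f(t,b):=\E|f(t,\Gamma^b)|^2$.
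\end{definition}

By \eqref{gam}, $\Theta$ is continuous in $b$ and $|\Theta|\le C\varpi(b)^2$. If $v=0$, then $\Theta=FF^\top$. If $g$ is constant, then $\Gamma^b$ is normal with mean $b$ and covariance $v\,gg^\top$.

\section{Large deviation}
\subsection{The pathwise large deviation principle}
Fix $x_0\in\R^e$ and let $X^n=X^{n,x_0}$. We study
\[
Z^n_t=(\hat Z^n_t,Y^n_t):=\eps_n\int_0^tF_n(s,X^n_s)\D W_s,\qquad
A^n_t:=\int_0^t|f_n(s,X^n_s)|^2\D s
\]
in $\mathcal C:=C([0,1];\R^{e+2})$ with the uniform norm. Here $\hat Z^n$ drives the factor, the scalar $Y^n$ drives the price, and $A^n$ is the integrated variance.

\begin{definition}\label{skel}
A \emph{skeleton} is a quadruple $(z,a,u,\psi)$ with $z=(\hat z,y)$, $\psi\in L^2(0,1;\R^{e+1})$ and $u\in L^{p_0}(0,1;\R^e)$ for some $p_0>2$, such that
\[
z_t=\int_0^t\Theta(s,u_s)^{1/2}\psi_s\D s,\qquad
a_t=\int_0^t\Theta_f(s,u_s)\D s,\qquad u=x_0+\kappa*\hat z'.
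\]
\end{definition}

The proof of the next theorem occupies Sections~\ref{pf2} and~\ref{pf3}.

\begin{theorem}\label{ldp}
Under (A1)--(A3), the sequence $(Z^n,A^n)$ satisfies the LDP on $\mathcal C$ with speed $\eps_n^{-2}$ and good rate function
\[
I(z,a):=\inf\bigl\{\tfrac12\|\psi\|_2^2\;\big|\;(z,a,u,\psi)\text{ is a skeleton}\bigr\}.
\]
\end{theorem}

\begin{remark}[A comparison with \cite{BFGMS,FT}]
In those papers, paths of finite rate are functions of a Cameron--Martin path. This can fail for $v>0$. Take $d=e=1$, $g=1$ and $f(t,x)=\exp(x/2)$. Then $\hat Z^n=\eps_nW$ determines $Y^n$, but $\Theta$ has rank two, so $\hat z$ does not determine $y$.
\end{remark}

\begin{remark}
The condition $p_0>2$ cannot be relaxed to $p_0=2$. Take $\kappa=\kappa_0$, $v=0$, $g(x)=x$ and $x_0=0$, so that $X^n=0$. For $\phi_t=t^{-1}(1-\log t)^{-2}$, both $u=\kappa_0*\phi$ and $\phi/u$ are comparable to $t^{-1/2}(1-\log t)^{-1}\in L^2$. This would give the impossible path $\hat z'=\phi$ a finite rate.
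\end{remark}

\begin{corollary}
Let $\sigma\in C^2(\R)$ have a bounded derivative, and let $\D S^n=\sigma(S^n)\D Y^n$ with $S^n_0=S_0$. Then $S^n$ satisfies the LDP on $C[0,1]$ with speed $\eps_n^{-2}$ and good rate function $s\mapsto\inf\{I(z,a)\mid s'=\sigma(s)y',\ s_0=S_0\}$.
\end{corollary}
\begin{proof}
Let $\varphi'=\sigma(\varphi)$ and $\varphi(0)=S_0$. By It\^o's formula, $S^n=\varphi(\tilde Y^n)$, where $\tilde Y^n$ solves $\tilde Y^n=Y^n-\frac12\eps_n^2\int\sigma'(\varphi(\tilde Y^n))\D A^n$. Since $A^n_1$ is exponentially tight, $\tilde Y^n$ and $Y^n$ are exponentially equivalent. Now apply the contraction principle.
\end{proof}

\subsection{An implied volatility formula}
Let $\ell\in C^1(\R)$ be positive with $\ell$, $1/\ell$ and $\ell'$ bounded, and put $\Lambda(k)=\int_0^k\D r/\ell(r)$. Let $\alpha_n>0$ be a bounded sequence, which plays the role of the square root of the maturity. Consider
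\[
\D S^n_t=\alpha_nS^n_t\,\ell(\log S^n_t)\,f_n(t,X^n_t)\D W_t,\qquad S^n_0=1.
\]
For a log-strike $k_n$, let $\Pi_n$ be $\E[(S^n_1-e^{k_n})^+]$ if $k_n\ge0$ and $\E[(e^{k_n}-S^n_1)^+]$ otherwise. Let $w_n$ be the total implied volatility, that is, the standard deviation of the log-price for which the Black--Scholes price equals $\Pi_n$. We do not assume that $S^n$ is a true martingale. Define $I^\#(x):=\inf\{I(z,a)\mid y_1=x\}$ and
\[
\Sigma(x):=\frac{|x|}{\sqrt{2I^\#(x)}}\quad(x\ne0),\qquad
\Sigma(0):=\Bigl(\int_0^1\Theta_f(t,x_0)\D t\Bigr)^{1/2}.
\]

\begin{theorem}\label{iv}
Assume (A1)--(A3) and
\begin{equation}\label{reg}
I^\#\text{ is finite and continuous, and }\Sigma(0)>0.
\end{equation}
Suppose that $\eps_n\Lambda(k_n)/\alpha_n\to x\in\R$. If $x=0$, suppose also that $\ell\equiv1$ or $\alpha_n\to0$. Then
\[
\frac{w_n}{\alpha_n}=\frac{k_n}{\Lambda(k_n)}\,\Sigma(x)+o(1),
\]
where $k/\Lambda(k)$ means $\ell(0)$ at $k=0$.
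\end{theorem}

The proof is in Section~\ref{pf4}. As in the SABR formula, the BBF factor $k/\Lambda(k)$ multiplies a smile factor.

\begin{remark}\label{schur}
Condition \eqref{reg} holds if
\[
D(t,b):=\min_{\lambda\in\R^e}\E\bigl|f(t,\Gamma^b)-\lambda^\top g(\Gamma^b)\bigr|^2>0\quad\text{for all }(t,b).
\]
Indeed, let $\lambda$ be the minimizer of least norm and $\nu=(-\lambda,1)$. Then $\Theta\nu=(0,D)$ and $\nu^\top\Theta\nu=D$. Adding $\delta\,(\Theta^{1/2}\nu)(t,u_t)$ to the control of a skeleton leaves $u$ unchanged and moves $y_1$ by $\delta\int_0^1D(t,u_t)\D t$. Hence $I^\#$ is finite and upper semicontinuous. It is lower semicontinuous because $I$ is good.
\end{remark}

\subsection{Asymptotics uniform in the Hurst index}
For $H\in[0,1/2]$ and $|\rho|<1$, define, with $u=\kappa_H*h$,
\begin{equation}\label{fz}
I_{H,\rho}(x):=\inf_{h\in L^2(0,1)}\Biggl[\frac12\|h\|_2^2+
\frac{\bigl(x-\rho\int_0^1e^{u_t/2}h_t\D t\bigr)^2}{2(1-\rho^2)\int_0^1e^{u_t}\D t}\Biggr].
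\end{equation}
Let $\Sigma_{H,\rho}(x)=|x|/\sqrt{2I_{H,\rho}(x)}$ and $\Sigma_{H,\rho}(0)=1$. For $H>0$ this is the short-time smile of \cite{FZ,BFGMS}. Denote by $\sigma_{\mathrm{BS}}(k,T)$ the implied volatility of the out-of-the-money option with log-strike $k$ and maturity $T$.

\begin{theorem}\label{bergomi}
In the model \eqref{rB}, put
\[
\eps=\eta\sqrt{2H}\,T^H,\qquad x=\frac{\eps k}{\sqrt{\xi T}},\qquad
\rho_T=\rho\exp\Bigl(-\frac{\eta^2T^{2H}}8\Bigr).
\]
\begin{enumerate}
\item[(i)] For every $M>1$ and $\delta>0$ there is $\eps_0>0$ such that
\[
\Bigl|\frac{\sigma_{\mathrm{BS}}(k,T)}{\sqrt\xi}-\Sigma_{H,\rho_T}(x)\Bigr|\le\delta
\]
for all $H\in(0,1/2]$, $\eta,\xi,T>0$, $\rho\in[-1,1]$ and $k\in\R$ with $\eps\le\eps_0$, $\xi T\le M$, $|x|\le M$ and $|\rho_T|\le1-1/M$.
\item[(ii)] If $0<H_n\to H$, $\rho_n\to\rho\in(-1,1)$ and $x_n\to x$, then $\Sigma_{H_n,\rho_n}(x_n)\to\Sigma_{H,\rho}(x)$. For $H\in[0,1/2]$ and $|\rho|<1$,
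\[
\Sigma_{H,\rho}(x)=1+\frac{\rho x}{2(H+1/2)(H+3/2)}+O(x^2),\qquad x\to0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{B}.
\end{proof}

Thus, as a function of $x$, the normalized smile tends to $\Sigma_{0,\rho}$ if first $T\to0$ and then $H\to0$. If $H\to0$ first, it tends to $\Sigma_{0,\rho\exp(-\eta^2/8)}$ at every maturity. For $0<|\rho|<1$ these limits have different slopes at the money.

For a model with feedback, let $c_0,c_1>0$ and consider the quadratic rough Heston model \cite{GJuR} without mean reversion:
\[
\frac{\D S_t}{S_t}=\sqrt{V_t}\D W_t,\quad V_t=c_0+c_1X_t^2,\quad
X_t=x_0+\eta\sqrt{2H}\int_0^t(t-s)^{H-1/2}\frac{\D S_s}{S_s}.
\]
For $H\in[0,1/2]$ put
\[
I^{\mathrm q}_H(x):=\inf\Bigl\{\frac12\int_0^1\frac{\phi_t^2\D t}{c_0+c_1(x_0+\kappa_H*\phi(t))^2}\;\Big|\;\phi\in\bigcup_{a>1}L^a,\ \int_0^1\phi=x\Bigr\},
\]
$\Sigma^{\mathrm q}_H(x)=|x|/\sqrt{2I^{\mathrm q}_H(x)}$ and $\Sigma^{\mathrm q}_H(0)=\sqrt{V_0}$.

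\begin{theorem}\label{qrh}
Let $T_n$ be bounded, $H_n\to H$, $\eps_n=\eta_n\sqrt{2H_n}\,T_n^{H_n}\to0$ and $\eta_n^2T_n^{2H_n}\to v$. If $c_1v<1$ and $\eps_nk_n/\sqrt{T_n}\to x$, then
\[
\sigma_{\mathrm{BS}}(k_n,T_n)\to\frac{\Sigma^{\mathrm q}_H(x)}{\sqrt{1-c_1v}}.
\]
If $c_1v\ge1$, then $\E[V_{tT_n}]\to\infty$ for every $t\in(0,1]$.
\end{theorem}
\begin{proof}
After rescaling time, $g=f=(c_0+c_1x^2)^{1/2}$, $L^2=c_1$ and $\alpha_n=\sqrt{T_n}$. The function $\theta(q,b)=(c_0+c_1b^2)/(1-c_1q)$ solves $\partial_q\theta=\frac12\theta\,\partial_b^2\theta$. By It\^o's formula, $J=\sqrt\theta$ satisfies \eqref{fbsde}. All entries of $\Theta$ therefore equal $\theta(v,b)$, and $I^\#=(1-c_1v)I^{\mathrm q}_H$. The integrability conditions on $u$ and $\phi=y'$ correspond by Lemma~\ref{conv}(i) and H\"older's inequality.

A constant $\phi$ gives $I^{\mathrm q}_H(x)\le x^2/(2c_0)$. Replacing $\phi$ by $(1+\delta)\phi$ multiplies the integrand by a factor that tends to one uniformly as $\delta\to0$. So $I^\#$ is upper semicontinuous, \eqref{reg} holds, and Theorem~\ref{iv} applies.

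Finally, $m(t)=\E[V_{tT_n}]$ solves $m=V_0+c_1\eps_n^2\kappa_n^2*m$. Iterating gives $m(t)\ge V_0\sum_{j\ge1}(c_1q_n(t/j))^j$, and $q_n(t/j)\to v$ by \eqref{clock}.
\end{proof}

\section{Proofs of main theorems}
Constants $C$ do not depend on $n$. We often drop the index $n$, and we write $K=\eps_n\kappa_n$.

\subsection{Proof of Theorem \ref{local}}\label{pf1}
It\^o's formula for $|\cdot|^p$ and H\"older's inequality give
\begin{equation}\label{bdg}
\Bigl\|\int_0^t\phi_s\D W_s\Bigr\|_{L^p(\Omega)}^2\le(p-1)\int_0^t\|\phi_s\|_{L^p(\Omega)}^2\D s.
\end{equation}
Since $(p-1)L^2\bar v<1$, the Picard map of \eqref{sve} is a contraction for the norm $\sup_t\|\cdot\|_{L^p(\Omega)}$, and also with $2$ in place of $p$. It yields a unique progressively measurable solution, and
\begin{equation}\label{mom}
\sup_{n,t}\|X^{n,b}_t\|_{L^p(\Omega)}\le C(1+|b|).
\end{equation}
We also use the inequality $\||S|-|T|\|_{\mathrm{HS}}\le\sqrt2\,\|S-T\|_{\mathrm{HS}}$ for Hilbert--Schmidt operators \cite{AY}. For random matrices $G_1,G_2$, apply it to the maps $\lambda\mapsto G_i^\top\lambda$ from $\R^e$ to $L^2(\Omega;\R^d)$. This gives
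\begin{equation}\label{ay}
\bigl|\E[G_1G_1^\top]^{1/2}-\E[G_2G_2^\top]^{1/2}\bigr|^2\le2\,\E|G_1-G_2|^2.
\end{equation}

\claim1 There is at most one decoupling function.
\begin{proof}
Given two of them, put $\Delta(q)=\sup_b|J(q,b)-\tilde J(q,b)|^2/(1+|b|^2)$, which is bounded. Gronwall's lemma gives $\E|\Gamma^{q,b}_q-\tilde\Gamma^{q,b}_q|^2\le C(1+|b|^2)\int_0^q\Delta$. By \eqref{fbsde} and \eqref{ay}, $\Delta(q)\le C\int_0^q\Delta$. Hence $\Delta=0$.
\end{proof}

Let $X=X^{n,b}$. For $r\le t$, its forward curve is
\[
M_r(t):=b+\int_0^rK(t-s)g(X_s)\D W_s.
\]
For a square integrable $\F_r$-measurable $\beta$, the process \emph{restarted from $\beta$ at $r$} is the solution of $\tilde X_t=\beta+\int_r^tK(t-s)g(\tilde X_s)\D W_s$. Given $\F_r$, the variable $\tilde X_{r+\tau}$ has the law of $X^{n,b'}_\tau$ with $b'=\beta$.

\claim2 Put $\mathsf d(s)=\E|M_r(r+s)-\beta|^2$. Then
\begin{equation}\label{restart}
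\E|X_{r+\tau}-\tilde X_{r+\tau}|^2\le C\sup_{\tau/2\le s\le\tau}\mathsf d(s)+C\eps_n^2\sup_{s\le\tau}\mathsf d(s).
\end{equation}
\begin{proof}
Call the left side $\mathsf e(\tau)$. The It\^o isometry gives $\mathsf e\le\mathsf d+L^2K^2*\mathsf e$. So $\mathsf e\le\mathsf d+\mathcal R*\mathsf d$, where $\mathcal R=\sum_{j\ge1}L^{2j}(K^2)^{*j}$ has integral at most $L^2\bar v/(1-L^2\bar v)$. If $j$ nonnegative numbers have their sum in $[\tau/2,\tau]$, one of them lies in $[\tau/(2j),\tau]$. By \eqref{clock},
\[
\int_{\tau/2}^\tau\mathcal R\le\sum_{j\ge1}L^{2j}\,j\,\bar v^{j-1}\eps_n^2\log(2j)\le C\eps_n^2.
\]
Splitting $\mathcal R*\mathsf d$ at $\tau/2$ gives the claim.
\end{proof}

\claim3 Let $\theta_n(\tau,b)=\E[gg^\top(X^{n,b}_\tau)]$. For $\tau\le\tau'$,
\begin{equation}\label{equi}
\mathcal W_2(X^{n,b}_{\tau'},X^{n,b'}_\tau)^2\le C|b-b'|^2+C(1+|b|^2)\bigl(q_n(\tau')-q_n(\tau)+\eps_n^2\bigr).
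\end{equation}
For $t=r+2\tau\le1$,
\begin{equation}\label{cond}
\E\Bigl|\E[gg^\top(X_{r+\tau})\mid\F_r]-\theta_n(\tau,M_r(t))\Bigr|\le C(1+|b|^2)\eps_n.
\end{equation}
\begin{proof}
The dependence on $b$ follows from \eqref{restart} with $r=0$. For the dependence on time, take $r=\tau'-\tau$ and $\beta=b$. By \eqref{mom}, $\mathsf d(s)\le C(1+|b|^2)(q_n(\tau')-q_n(s))$ for $s\le\tau$. Then \eqref{restart} and \eqref{clock} give \eqref{equi}.

For \eqref{cond}, take $\beta=M_r(t)$. Since $K$ is nonnegative and nonincreasing, for $s\le\tau$,
\[
\int_0^r\bigl(K(s+s')-K(2\tau+s')\bigr)^2\D s'\le\int_0^r\bigl(K(s+s')^2-K(2\tau+s')^2\bigr)\D s'\le q_n(2\tau)-q_n(s).
\]
Hence $\mathsf d(s)\le C(1+|b|^2)(q_n(2\tau)-q_n(s))$, and the right side of \eqref{restart} is at most $C(1+|b|^2)\eps_n^2$. The Cauchy--Schwarz inequality gives \eqref{cond}.
\end{proof}

Let $\tau_n(q)=\min\{t\mid q_n(t)=q\wedge v_n\}$, and let $\mu_n(q,b)$ be the law of $X^{n,b}_{\tau_n(q)}$. By \eqref{mom}, these laws lie in a $\mathcal W_2$-compact set when $b$ is bounded. By \eqref{equi} and a diagonal argument, every subsequence has a further one along which $\mu_n\to\mu$ in $\mathcal W_2$, locally uniformly on $[0,v]\times\R^e$. Put $J(q,b)=(\int gg^\top\D\mu(q,b))^{1/2}$. By \eqref{equi} and \eqref{ay}, $J$ is continuous and uniformly Lipschitz in $b$. Also,
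\begin{equation}\label{thconv}
\theta_n(\tau,b)-J(q_n(\tau)\wedge v,b)^2\to0
\end{equation}
uniformly in $\tau$ and locally uniformly in $b$.

\claim4 The law $\mu(q,b)$ is that of $\Gamma^{q,b}_q$, where $\Gamma^{q,b}$ solves the SDE in \eqref{fbsde} with this $J$.
\begin{proof}
We may assume $q>0$. Let $t=\tau_n(q)$ and $M_s=M_s(t)$. The clock $q_n$ is strictly increasing on $[0,t]$. Define $s_n(r)$ by $q_n(t)-q_n(t-s_n(r))=r\wedge q_n(t)$, and put $\Gamma^n_r=M_{s_n(r)}$ for $r\in[0,q]$. Then $\Gamma^n_0=b$ and $\Gamma^n_q=X_t$. By \eqref{bdg} and \eqref{mom}, $\|\Gamma^n_r-\Gamma^n_{r'}\|_{L^p(\Omega)}\le C|r-r'|^{1/2}$. As $p>2$, the sequence $\Gamma^n$ is tight.

Take $\varphi\in C_c^\infty(\R^e)$, $r_1<r_2<q$, $s_i=s_n(r_i)$, and a bounded continuous functional $\Psi$ of $\Gamma^n|_{[0,r_1]}$. By It\^o's formula,
\[
\E\bigl[\Psi\,(\varphi(\Gamma^n_{r_2})-\varphi(\Gamma^n_{r_1}))\bigr]
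=\frac12\int_{s_1}^{s_2}\E\bigl[\Psi\operatorname{tr}\bigl(\nabla^2\varphi(M_s)\,gg^\top(X_s)\bigr)\bigr]K(t-s)^2\D s.
\]
Let $s^-=2s-t$. By \eqref{clock}, the times with $s^-<s_1$ contribute $O(\eps_n^2)$. For the other times, $\|M_s-M_{s^-}\|_{L^p(\Omega)}\le C\eps_n$. We make three replacements, each with an error $o(1)$ uniformly in $s$.
\begin{itemize}
\item[-] Replace $\nabla^2\varphi(M_s)$ by $\nabla^2\varphi(M_{s^-})$, using that $gg^\top(X_s)$ is bounded in $L^{p/2}(\Omega)$.
\item[-] Condition on $\F_{s^-}$ and replace $gg^\top(X_s)$ by $\theta_n(t-s,M_{s^-})$, using \eqref{cond}.
\item[-] Replace $\theta_n$ by $J^2$, using \eqref{thconv}, and return from $M_{s^-}$ to $M_s$ by the uniform continuity of $\operatorname{tr}(\nabla^2\varphi\,J^2)$.
\end{itemize}
After the change of variable $s=s_n(r)$, the right side becomes
\[
\frac12\int_{r_1}^{r_2}\E\bigl[\Psi\operatorname{tr}\bigl(\nabla^2\varphi(\Gamma^n_r)J(q-r,\Gamma^n_r)^2\bigr)\bigr]\D r+o(1).
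\]
So every limit point of $\Gamma^n$ solves the martingale problem of the SDE in \eqref{fbsde}. That problem is well posed because $J$ is Lipschitz.
\end{proof}

By Claim~4, $J$ is a decoupling function. By Claim~1, $\mu$ does not depend on the subsequence. Together with \eqref{equi}, this proves Theorem~\ref{local}.\qed

\subsection{Averaging under a change of measure}\label{pf2}
A \emph{tilt of energy $N$} is a progressively measurable $\R^d$-valued process $h$ with $\|h\|_2^2\le N$. Fix $N$ and a sequence $h^n$ of such tilts, and define
\[
\frac{\D\Q_n}{\D\PP}=\exp\Bigl(\frac1{\eps_n}\int_0^1h^n\cdot\D W-\frac{\|h^n\|_2^2}{2\eps_n^2}\Bigr).
\]
Write $\E_n$ for expectation under $\Q_n$. Then $\tilde W=W-\eps_n^{-1}\int h^n\D t$ is a $\Q_n$-Brownian motion, and
\begin{equation}\label{dec}
X^n_t=U^n_t+\int_0^tK(t-s)g(X^n_s)\D\tilde W_s,\qquad U^n:=x_0+\kappa_n*(g(X^n)h^n).
\end{equation}
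Set $U^n_t=x_0$ for $t\le0$. Let $m_n=\lceil1/\eps_n\rceil$ and $t_j=j/m_n$, and define
\[
\bar U^n_t:=m_n\int_{t_{j-1}}^{t_j}U^n_s\D s\qquad\text{for }t\in(t_j,t_{j+1}].
\]
We put $p_*=2p/(p+2)\in(1,2)$, so that $1/p_*=1/p+1/2$.

\begin{proposition}\label{avg}
\begin{enumerate}
\item[(i)] $\sup_n\E_n\int_0^1\bigl(\varpi(X^n_t)^p+\varpi(U^n_t)^p+\varpi(\bar U^n_t)^p\bigr)\D t<\infty$.
\item[(ii)] The laws of $U^n$ under $\Q_n$ are tight in $L^2$, and $\E_n\|U^n-\bar U^n\|_2^2\to0$.
\item[(iii)] Let $\chi^n$ be uniformly bounded measurable real processes such that $\chi^n_t$ is $\F_{t_j}$-measurable for $t\in(t_j,t_{j+1}]$. Then
\[
\E_n\sup_{t\le1}\Bigl|\int_0^t\chi^n_s\bigl(F_nF_n^\top(s,X^n_s)-\Theta(s,\bar U^n_s)\bigr)\D s\Bigr|\to0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bound for $\bar U$ follows from that for $U$ by Jensen's inequality. If $g$ is bounded, Lemma~\ref{conv}(iii) bounds $\int\exp(c|U|)$ for every $c$. The stochastic integral in \eqref{dec} is then uniformly sub-Gaussian, and the claim follows.

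Now let $\varpi(x)=1+|x|$. For $\delta,R>0$, define
\[
\tau_j=1\wedge\inf\Bigl\{t\;\Big|\;\int_0^t|h|^2\ge j\delta^2\ \text{ or }\int_0^t|g(X)|^p\ge R\Bigr\}.
\]
Let $b_j<\infty$ be the norm of $g(X)1_{[0,\tau_j]}$ in $L^p(\Q_n\otimes\mathrm dt)$. On $\{t\le\tau_j\}$ we may replace $g(X)$ by $g(X)1_{[0,\tau_j]}$ in \eqref{dec}. By \eqref{bdg} and Young's inequality in $L^{p/2}$, the resulting stochastic integral has norm at most $((p-1)\bar v)^{1/2}b_j$. Split the drift at $\tau_{j-1}$. By Lemma~\ref{conv}(i) and H\"older's inequality, its norm is at most $c_p(\sqrt N\,b_{j-1}+\delta b_j)$. Thus $b_0=0$ and
\[
b_j\le C+L\bigl(((p-1)\bar v)^{1/2}+c_p\delta\bigr)b_j+Lc_p\sqrt N\,b_{j-1}.
\]
Choose $\delta$ so that the coefficient of $b_j$ on the right is less than one. Iterating up to the first $j>N/\delta^2$ gives a bound independent of $n$ and $R$. Since $\Q_n\sim\PP$, \eqref{mom} shows that this $\tau_j$ equals $1$ for large $R$, almost surely. So $g(X)$ is bounded in $L^p(\Q_n\otimes\mathrm dt)$, and the same estimates bound $U$ and $X$.

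(ii) By Lemma~\ref{conv}(ii), $\|U-U_{\cdot-\delta}\|_2\le C\delta^{1/2-1/p}\sqrt N\|g(X)\|_p$. Tightness follows from (i) and the Kolmogorov--Riesz theorem. The second statement follows because $|U_t-\bar U_t|\le m_n\int_0^{2/m_n}|U_t-U_{t-\delta}|\D\delta$.

(iii) On each block $(t_j,t_{j+1}]$, let $\tilde X$ be the process driven by $\tilde W$ and restarted at $t_j$ from the value of $\bar U$ on that block. On this block,
\[
X_t-\tilde X_t=U_t-\bar U_t+\Xi_t+\int_{t_j}^tK(t-s)\bigl(g(X_s)-g(\tilde X_s)\bigr)\D\tilde W_s,
\]
where $\Xi_t=\int_0^{t_j}K(t-s)g(X_s)\D\tilde W_s$. Let $s^+$ be the first grid point after $s$. By \eqref{clock}, (i) and H\"older's inequality,
\[
\E_n\|\Xi\|_2^2\le\eps_n^2\,\E_n\int_0^1|g(X_s)|^2\log\frac1{s^+-s}\D s\le C\eps_n^2(1+\log m_n)\to0.
\]
In $L^2(\Q_n\otimes\mathrm dt)$, the norm of the last term in $X-\tilde X$ is at most $L\sqrt{\bar v}<1$ times that of $X-\tilde X$. With (ii) we obtain
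\begin{equation}\label{close}
\E_n\|X-\tilde X\|_2^2\to0.
\end{equation}

Let $\varphi_R(s,x)$ be $FF^\top(s,x)$ multiplied by a continuous cutoff that equals one for $|x|\le R$ and zero for $|x|\ge R+1$. Put $\bar\varphi_R(s,b)=\E[\varphi_R(s,\Gamma^b)]$. By (i), (A3) and \eqref{gam},
\[
\limsup_n\E_n\int_0^1\Bigl(|F_nF_n^\top-\varphi_R|(s,X_s)+|\Theta-\bar\varphi_R|(s,\bar U_s)\Bigr)\D s\le CR^{2-p}.
\]
It therefore suffices to treat $\varphi_R(s,X_s)-\bar\varphi_R(s,\bar U_s)$ for fixed $R$. The function $\varphi_R$ is bounded, and uniformly continuous in $x$ for each $s$. By \eqref{close} we may replace $X$ by $\tilde X$. The variables
\[
\int_{t_j}^{t_{j+1}}\chi_s\Bigl(\varphi_R(s,\tilde X_s)-\E_n[\varphi_R(s,\tilde X_s)\mid\F_{t_j}]\Bigr)\D s
\]
are martingale differences bounded by $C/m_n$. By Doob's inequality, their partial sums are $O(m_n^{-1/2})$ in $L^2(\Q_n)$, uniformly. An incomplete block contributes $O(1/m_n)$.

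It remains to identify the conditional expectation. It equals $\E[\varphi_R(s,X^{n,b}_{s-t_j})]$ at $b=\bar U_s$. Outside a set of times of measure $1/m_n$ we have $s-t_j\ge m_n^{-2}$, and then $v_n-q_n(s-t_j)\le2\eps_n^2\log m_n\to0$. By Theorem~\ref{local}, $\mathcal W_2(X^{n,b}_{s-t_j},\Gamma^b)\to0$ uniformly over these times and over bounded $b$. By (i) and dominated convergence in $s$, the conditional expectation minus $\bar\varphi_R(s,\bar U_s)$ tends to zero in $L^1(\Q_n\otimes\mathrm dt)$.
\end{proof}

\subsection{Proof of Theorem \ref{ldp}}\label{pf3}
We repeatedly use the following consequence of Vitali's theorem. If $u_n\to u$ in measure and $\sup_n\|\varpi(u_n)\|_p<\infty$, then
\begin{equation}\label{vitali}
\varphi(\cdot,u_n)\to\varphi(\cdot,u)\text{ in }L^2
\end{equation}
for every measurable $\varphi(t,b)$ that is continuous in $b$ and bounded by $C\varpi(b)$. This applies to $\Theta^{1/2}$, so $\Theta(\cdot,u_n)\to\Theta(\cdot,u)$ in $L^1$.

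\claim1 The triples $(z,a,u)$ of skeletons with $\|\psi\|_2^2\le N$ form a compact subset of $\mathcal C\times L^2$, on which $\|\varpi(u)\|_p$ is bounded. In particular, $I$ is good and the infimum defining it is attained when finite.
\begin{proof}
We have $|\hat z'|\le|J(v,u)||\psi|\le C(1+|u|)|\psi|$. Lemma~\ref{conv}(iv) bounds $\|u\|_p$. If $g$ is bounded, Lemma~\ref{conv}(iii) bounds $\|\varpi(u)\|_p$. Thus $z'$ is bounded in $L^{p_*}$ and $a'$ in $L^{p/2}$. With Lemma~\ref{conv}(ii), this gives relative compactness. Along a convergent sequence we may assume that $\psi_n$ converges weakly in $L^2$. By \eqref{vitali}, the equations of Definition~\ref{skel} pass to the limit.
\end{proof}

\claim2 For any tilts $h^n$ of energy $N$, the laws of $(Z^n,A^n,U^n,\|h^n\|_2^2)$ under $\Q_n$ are tight in $\mathcal C\times L^2\times[0,N]$. For any limit point $(z,a,u,\mathcal E)$, there is almost surely a skeleton $(z,a,u,\psi)$ with $\|\psi\|_2^2\le\mathcal E$.
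\begin{proof}
Let $C^n_t=\int_0^tF_nF_n^\top(s,X_s)\D s$ and $\zeta^n_t=\int_0^tF_n(s,X_s)h_s\D s$. By Proposition~\ref{avg}, $C^n-\int_0^\cdot\Theta(s,\bar U_s)\D s\to0$ in probability and $C^n$ is tight. Its last diagonal entry is $A^n$. Since $|\zeta^n_t-\zeta^n_s|^2\le N\operatorname{tr}(C^n_t-C^n_s)$, the sequence $\zeta^n$ is tight. The difference $Z^n-\zeta^n$ is a $\Q_n$-local martingale with bracket $\eps_n^2C^n$, so it tends to zero in probability.

By Skorokhod's theorem, we may assume that all these variables converge almost surely along a subsequence, together with $\bar U^n$ and the tight norms $\|g(X)h\|_{p_*}$ and $\|\varpi(\bar U)\|_p$. Then $u\in L^p$, and $C^n\to\int_0^\cdot\Theta(s,u_s)\D s$ by \eqref{vitali}. Also $g(X)h\to\hat z'$ weakly in $L^{p_*}$ and $\kappa_n\to\kappa$ in $L^1$, so $u=x_0+\kappa*\hat z'$. For every step function $\lambda$,
\[
\Bigl(\int_0^1\lambda\cdot\D\zeta^n\Bigr)^2\le\|h^n\|_2^2\int_0^1\lambda^\top(\mathrm dC^n)\lambda.
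\]
In the limit, $|\int\lambda\cdot\D z|\le\sqrt{\mathcal E}\,\|\Theta(\cdot,u)^{1/2}\lambda\|_2$. The Riesz representation theorem gives $\psi$ with $\|\psi\|_2^2\le\mathcal E$ and $\mathrm dz=\Theta(t,u_t)^{1/2}\psi_t\D t$.
\end{proof}

For a bounded continuous $\Phi$ on $\mathcal C$, put
\[
\mathcal L_n=-\eps_n^2\log\E\bigl[\exp(-\Phi(Z^n,A^n)/\eps_n^2)\bigr].
\]
For a good rate function, the LDP follows if $\mathcal L_n\to\inf(I+\Phi)$ for every such $\Phi$; see \cite[Theorem~1.2.3]{DE}.

\claim3 $\liminf_n\mathcal L_n\ge\inf(I+\Phi)$.
\begin{proof}
Let $\Q^*$ have density proportional to $\exp(-\Phi(Z^n,A^n)/\eps_n^2)$. By martingale representation, it has the same form as $\Q_n$ for some process $h$. Its relative entropy is $\E^*\|h\|_2^2/(2\eps_n^2)$, so $\mathcal L_n=\E^*[\frac12\|h\|_2^2+\Phi(Z^n,A^n)]$. In particular, $\E^*\|h\|_2^2\le4\|\Phi\|_\infty$. Let $h^n$ be $h$ switched off when its energy reaches $N$. Then $\Q_n$ and $\Q^*$ agree on the event $\{\|h\|_2^2<N\}$, whose complement has probability at most $4\|\Phi\|_\infty/N$. Hence
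\[
\mathcal L_n\ge\E_n\bigl[\tfrac12\|h^n\|_2^2+\Phi(Z^n,A^n)\bigr]-8\|\Phi\|_\infty^2/N.
\]
Apply Claim~2 and let $N\to\infty$.
\end{proof}

\claim4 For every skeleton $(z^*,a^*,u^*,\psi^*)$, we have $\limsup_n\mathcal L_n\le\frac12\|\psi^*\|_2^2+\Phi(z^*,a^*)$.
\begin{proof}
By Jensen's inequality, every tilt satisfies
\begin{equation}\label{jensen}
\mathcal L_n\le\E_n\bigl[\tfrac12\|h^n\|_2^2+\Phi(Z^n,A^n)\bigr].
\end{equation}
We construct a tilt that follows the fast fluctuations of $X^n$. With $\Theta^{-1/2}$ the pseudo-inverse of $\Theta^{1/2}$, define on the auxiliary space
\[
\vartheta_t=F(t,\Gamma^{u^*_t})^\top\Theta(t,u^*_t)^{-1/2}\psi^*_t,\qquad
\gamma(t,b)=\E\bigl[F(t,\Gamma^b)\vartheta_t\bigr].
\]
Then $\E|\vartheta_t|^2\le|\psi^*_t|^2$ and $\gamma(t,u^*_t)=(z^*)'_t$. The function $\gamma$ is continuous in $b$. By \eqref{gam}, its first $e$ components $\hat\gamma$ satisfy
\begin{equation}\label{lip}
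|\hat\gamma(t,b)-\hat\gamma(t,b')|\le C|\psi^*_t||b-b'|.
\end{equation}
Since $|\lambda\cdot\gamma|\le|\Theta^{1/2}\lambda||\psi^*_t|$ for all $\lambda$, the vector $\gamma(t,b)$ is the image under $\Theta(t,b)^{1/2}$ of a vector of norm at most $|\psi^*_t|$. For $\delta>0$, put
\[
\lambda^\delta(t,b)=1_{\{|\psi^*_t|\le1/\delta\}}\bigl(\Theta(t,b)+\delta^2\bigr)^{-1}\gamma(t,b).
\]
The spectral theorem gives $|\lambda^\delta|\le1/(2\delta^2)$, $|\Theta^{1/2}\lambda^\delta|\le|\psi^*_t|$, and
\begin{equation}\label{err}
|\Theta\lambda^\delta-\gamma|\le\delta|\psi^*_t|+C\varpi(b)|\psi^*_t|1_{\{|\psi^*_t|>1/\delta\}}.
\end{equation}

Let $N=\|\psi^*\|_2^2+1$ and
\[
h^n_t=F_n(t,X^n_t)^\top\lambda^\delta(t,\bar U^n_t)\,1_{\{t\le\tau\}},
\]
where $\tau$ is the minimum of $1$ and the time at which the energy reaches $N$. This defines $h^n$ block by block, because $\bar U^n$ depends only on $h^n$ in earlier blocks. Apply Proposition~\ref{avg}(iii) with the entries of $\lambda^\delta(t,\bar U^n_t)$, and their products, as weights. Up to errors that vanish in probability, uniformly in $t$,
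\[
\|h^n\|_2^2=\int_0^\tau|\Theta^{1/2}\lambda^\delta|^2(s,\bar U_s)\D s\le\|\psi^*\|_2^2,\qquad
\zeta^n_t=\int_0^{t\wedge\tau}(\Theta\lambda^\delta)(s,\bar U_s)\D s.
\]
In particular, $\Q_n(\tau<1)\to0$. By Claim~2 and \eqref{vitali}, limit points of $(Z^n,A^n,U^n)$ lie almost surely in the set $\mathcal S_\delta$ of triples $(z,a,u)$ of skeletons with $\psi_t=(\Theta^{1/2}\lambda^\delta)(t,u_t)$. So \eqref{jensen} gives
\[
\limsup_n\mathcal L_n\le\tfrac12\|\psi^*\|_2^2+\sup_{\mathcal S_\delta}\Phi.
\]

All the sets $\mathcal S_\delta$ lie in one compact set, by Claim~1. Let $(z,a,u)$ be a limit of points of $\mathcal S_\delta$ as $\delta\to0$. By \eqref{err}, and \eqref{vitali} applied to $\gamma/(1+|\psi^*|)$, it satisfies $z'_t=\gamma(t,u_t)$. By \eqref{lip},
\[
|u-u^*|\le C\,\kappa*(|\psi^*||u-u^*|).
\]
Lemma~\ref{conv}(iv) gives $u=u^*$, and so $(z,a)=(z^*,a^*)$. Therefore $\sup_{\mathcal S_\delta}\Phi\to\Phi(z^*,a^*)$.
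\end{proof}

Claims~1, 3 and~4 prove Theorem~\ref{ldp}.\qed

\subsection{Proof of Theorem \ref{iv}}\label{pf4}
Besides the LDP, we use only the bound $\sup_n\E[(A^n_1)^{p/2}]<\infty$, which is Proposition~\ref{avg}(i) with $h^n=0$. Note that $I$ vanishes only at the skeleton with $\psi=0$, where $y_1=0$ and $a_1=\Sigma(0)^2$. Since $\alpha_n$ may be exponentially small in $\eps_n^{-2}$, we keep track of this factor.

\claim1 If $x\ne0$, then $\eps_n^2\log(\Pi_n/\alpha_n)\to-I^\#(x)$.
\begin{proof}
Let $R=\log S$ and $\tilde Y=\eps\Lambda(R)/\alpha$. By It\^o's formula,
\[
\tilde Y=Y-\tfrac12\eps\alpha\int_0^\cdot(\ell+\ell')(R)\D A.
\]
Hence $\tilde Y$ and $Y$ are exponentially equivalent. Also $|k|\le C/\eps$, so factors $e^{k}$ are negligible.

Let $\tau$ be the first time at which $R$ hits $k$. A control can be switched off once $y$ reaches a given level. So the LDP and the continuity of $I^\#$ give $\limsup\eps^2\log\PP(\tau\le1)\le-I^\#(x)$. For a put, $\Pi_n=\E[(S_\tau-S_1)^+;\tau\le1]$. For a call, $\Pi_n=\E[(S_1-S_\tau)^+;\tau\le1]$, which is at most the previous expression because $S$ is a supermartingale. By the Burkholder--Davis--Gundy and H\"older inequalities, for $M\ge1$,
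\begin{align*}
\Pi_n&\le e^k\,\E[(R_\tau-R_1)^+;\tau\le1]\le C\alpha e^k\,\E[1+A_1;\tau\le1]\\
&\le C\alpha e^k\bigl(M\,\PP(\tau\le1)+\PP(A_1>M)^{1-2/p}\bigr).
\end{align*}
Since $A_1$ is exponentially tight, a large $M$ gives the upper bound.

For the lower bound, let $\delta>0$. On the event $\{\operatorname{sgn}(x)\tilde Y_1>|x|+\delta\}$, the payoff is at least $c_\delta\,\alpha e^k$ for large $n$, with $c_\delta>0$. Apply the lower bound of the LDP and let $\delta\to0$.
\end{proof}

\claim2 The theorem holds for $x\ne0$.
\begin{proof}
Along a subsequence, $k_n/\Lambda(k_n)\to c\in(0,\infty)$. Apply Claim~1 with $g=0$, $\ell=1$ and a constant $f$ of norm $s$. It shows that the Black--Scholes price with total volatility $\alpha_ns$, divided by $\alpha_n$, has exponential rate $c^2x^2/(2s^2)$. This price increases with $s$. Comparing the rates gives $w_n/\alpha_n\to c\,\Sigma(x)$.
\end{proof}

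\claim3 The theorem holds for $x=0$.
\begin{proof}
By a time change, $S_t=\hat S(\alpha^2A_t)$. Here $\hat S$ is the diffusion with local volatility $\ell(\log\hat S)$ on an enlarged space, and $\theta=\alpha^2A_1$ is a stopping time. For small $\delta>0$, let $\theta_\pm=\alpha^2(\Sigma(0)\pm\delta)^2$ and $\theta'=(\theta\vee\theta_-)\wedge\theta_+$. By the LDP, $\PP(\theta\ne\theta')\le\exp(-c/\eps^2)$ for large $n$. Below, $c>0$ may decrease.

The Cauchy--Schwarz inequality gives $\E[|\hat S_\theta-\hat S_{\theta'}|;\theta<\theta_-]\le C\alpha\exp(-c/\eps^2)$. Arguing as in Claim~1 and using that $\hat S_{\theta_+}$ has bounded moments of all orders,
\begin{align*}
\E[|\hat S_\theta-\hat S_{\theta_+}|;\theta>\theta_+]&\le2\,\E[(\hat S_{\theta_+}-\hat S_\theta)^+;\theta>\theta_+]\\
&\le C\alpha\,\E[\hat S_{\theta_+}(1+A_1);\theta>\theta_+]\le C\alpha\exp(-c/\eps^2).
\end{align*}
The payoff is convex and $1$-Lipschitz. By optional stopping at $\theta'$, the price $\Pi_n$ lies between the prices of the same option on $\hat S$ with maturities $\theta_-$ and $\theta_+$, up to $C\alpha\exp(-c/\eps^2)$.

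For fixed $s>0$, the option on $\hat S$ with maturity $\alpha^2s^2$ has total implied volatility $\alpha(sk/\Lambda(k)+o(1))$. This is exact if $\ell\equiv1$. If $\alpha\to0$, pass to subsequences. When $|k|/\alpha\to\infty$, it follows from Claim~2 with $g=0$, a constant $f$, and $\alpha/|k|$ in place of $\eps$. When $k/\alpha$ converges, $(\hat S_{\alpha^2s^2}-1)/\alpha$ is bounded in $L^2$ and converges in law to $N(0,s^2\ell(0)^2)$. The same holds in the Black--Scholes model with volatility $\ell(0)$, and the limiting price is strictly increasing in $s$. This proves the assertion.

For $w/\alpha$ in a compact subset of $(0,\infty)$, the derivative of the Black--Scholes price in $w$ is $(2\pi)^{-1/2}\exp(-\frac12(k/w-w/2)^2)$. This is $\exp(-o(\eps^{-2}))$, because $\eps k/\alpha\to0$. So the price error changes $w_n$ by $o(\alpha)$. Letting $\delta\to0$ completes the proof.
\end{proof}

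\appendix
\section{A lemma on the critical kernel}
\begin{lemma}\label{conv}
Let $\kappa$ be nonincreasing with $0\le\kappa(t)\le t^{-1/2}$. Let $2<p<\infty$ and $p_*=2p/(p+2)$. Put $u=\kappa*\phi$, extended by zero to negative times. The following hold with constants independent of $\kappa$.
\begin{enumerate}
\item[(i)] $\|u\|_p\le c_p\|\phi\|_{p_*}$.
\item[(ii)] $\|u-u_{\cdot-\delta}\|_2\le C\delta^{1/2-1/p}\|\phi\|_{p_*}$ and $\|u-u_{\cdot-\delta}\|_4\le C\delta^{1/4}\|\phi\|_2$.
\item[(iii)] $\|u\|_j\le C\sqrt j\,\|\phi\|_2$ for $j\ge2$. Hence, for each $c$, $\int_0^1\exp(c|u|)$ is bounded when $\|\phi\|_2$ is bounded.
\item[(iv)] Let $w,w_0,\chi\ge0$ with $\|\chi\|_2^2\le N$, $w_0\in L^p$, and $w\in L^{p_0}$ for some $p_0>2$. If $w\le w_0+\kappa*(\chi w)$, then $\|w\|_p\le C(p,N)\|w_0\|_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is the Hardy--Littlewood--Sobolev inequality.

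(ii) For $1\le a<2$, monotonicity gives $\|\kappa-\kappa(\cdot-\delta)\|_a^a\le2\int_0^\delta\kappa^a\le C\delta^{1-a/2}$. Apply Young's inequality with $a=p/(p-1)$ and with $a=4/3$.

(iii) Use Young's inequality with $\|\kappa\|_{2j/(j+2)}\le(1+j/2)^{1/2+1/j}$, and expand the exponential.

(iv) Suppose first that $w\in L^p$. Split $[0,1]$ into at most $1+4c_p^2N$ intervals $[\tau_{j-1},\tau_j]$ on each of which $c_p\|\chi\|_2\le1/2$. By (i), the numbers $b_j=\|w1_{[0,\tau_j]}\|_p$ satisfy $b_j\le\|w_0\|_p+c_p\sqrt N\,b_{j-1}+b_j/2$. This gives the bound. In general, put $\mathcal Tw=\kappa*(\chi w)$. The first case applies to the partial sums of $\sum_j\mathcal T^jw_0$ in $L^p$, and to those of $\sum_j\mathcal T^jw$ in $L^{p_0}$. Hence $\mathcal T^jw\to0$ a.e., and iteration gives $w\le\sum_{j\ge0}\mathcal T^jw_0$.
\end{proof}

\section{Proof of Theorem \ref{bergomi}}\label{B}
Take a sequence of parameters as in (i) with $\eps_n\to0$. Along a subsequence, $H_n\to H$, $\rho_n\to\rho$, $x_n\to x$ and $v_n=\eta_n^2T_n^{2H_n}\to v\in[0,\infty]$. Put $\rho'=\rho e^{-v/8}\in(-1,1)$. We first show that
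\begin{equation}\label{seq}
\sigma_{\mathrm{BS}}(k_n,T_n)/\sqrt{\xi_n}\to\Sigma_{H,\rho'}(x).
\end{equation}
After rescaling time, the model has $\kappa_n=\kappa_{H_n}$, $x_0=0$, $g=(1,0)$, $\ell=1$, $\alpha_n=\sqrt{\xi_nT_n}$, and
\[
f_n(t,b)=e^{b/2-q_n(t)/4}\bigl(\rho_n,\sqrt{1-\rho_n^2}\bigr).
\]

\claim1 \eqref{seq} holds if $v<\infty$.
\begin{proof}
By \eqref{clock}, $q_n(t)\to v$ for $t>0$, so (A1)--(A3) hold. Since $\Gamma^b\sim N(b,v)$,
\begin{equation}\label{thB}
\Theta(b)=\begin{pmatrix}1&\rho'e^{b/2}\\ \rho'e^{b/2}&e^b\end{pmatrix}.
\end{equation}
We may replace $\Theta^{1/2}$ by the Cholesky factor without changing $I$. Skeletons then have $\hat z'=h$ and $y'=e^{u/2}(\rho'h+\sqrt{1-\rho'^2}\,h^\perp)$. Minimizing over $h^\perp$ gives $I^\#=I_{H,\rho'}$. Now use Remark~\ref{schur} and Theorem~\ref{iv}.
\end{proof}

\claim2 \eqref{seq} holds if $v=\infty$.
\begin{proof}
Now $H=0$ and $\rho'=0$. We show that the LDP still holds with $\Theta$ given by \eqref{thB}. Consider tilts of energy $N$. By Lemma~\ref{conv}, the statements about $U$ and $\bar U$ in Proposition~\ref{avg}(i) and (ii) remain true. Write $|f_n(t,X_t)|^2=e^{U_t}\mathcal M_t$, where $\mathcal M_t=\exp(X_t-U_t-q_n(t)/2)$. Under $\Q_n$, the process $X-U$ is centered Gaussian with covariance at most
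\[
\eps_n^2\int_0^{s\wedge t}(t-r)^{-1/2}(s-r)^{-1/2}\D r\le\eps_n^2\log\frac4{|t-s|}.
\]
Thus $\E_n\mathcal M_t=1$ and $\E_n[\mathcal M_s\mathcal M_t]\le(4/|t-s|)^{\eps_n^2}$. We may assume $\eps_n^2\le1/4$. Taking $h^n=0$ shows that $\sup_n\E[(A^n_1)^2]<\infty$.

Let $P_j$ denote averaging over the dyadic intervals of length $2^{-j}$. Then $\E_n\|P_j(\mathcal M-1)\|_2^2$ is at most $C2^{j/4}$, and it tends to zero for each fixed $j$. By Lemma~\ref{conv}(ii) and (iii), $\varphi=1_{[0,t]}e^U$ satisfies $\|\varphi\|_2\le C$ and $\|\varphi-P_j\varphi\|_2\le C2^{-j/4}$, with a deterministic constant. Expanding in the Haar basis gives
\[
\E_n\sup_t\Bigl|\int_0^te^U(\mathcal M-1)\Bigr|\le C\sum_{j\ge0}2^{-j/4}\,\E_n\|P_j(\mathcal M-1)\|_2\to0.
\]
Also $\E_n\mathcal M_t^{3/4}=\exp(-3q_n(t)/32)\to0$ for $t>0$. By H\"older's inequality,
\begin{equation}\label{decor}
\E_n\int_0^1|f_n(t,X_t)|\D t\le C\Bigl(\E_n\int_0^1\mathcal M^{3/4}\Bigr)^{2/3}\to0.
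\end{equation}
So Proposition~\ref{avg}(iii) holds for deterministic step functions $\chi$. Claims~1--3 of Section~\ref{pf3} use nothing more, since $g$ is constant.

For Claim~4 of that section, take a step function $\lambda=(\lambda_1,\lambda_2)$ and put $u=\kappa_0*\lambda_1$. Use the tilt $h^n=F_n(t,X_t)^\top\lambda_t$, switched off at the time $\tau\le1$ when its energy reaches $1+\int_0^1\lambda^\top\Theta(u)\lambda$. By \eqref{decor}, $U^n-\kappa_0*(\lambda_11_{[0,\tau]})\to0$ in $L^1$, in probability. Hence $\|h^n\|_2^2=\int_0^\tau\lambda^\top\Theta(u)\lambda+o(1)$ and $\Q_n(\tau<1)\to0$. So $(Z^n,A^n)$ converges to the skeleton with $\psi=(\lambda_1,e^{u/2}\lambda_2)$, and \eqref{jensen} gives the required bound for this skeleton.

An arbitrary skeleton is a limit of these, with converging cost. Indeed, first choose $\lambda_2$ so that $e^{u^*/2}\lambda_2$ is close to $\psi^*_2$ in $L^2$. Then let $\lambda_1\to\psi^*_1$ in $L^2$ and use Lemma~\ref{conv}(iii). This proves the LDP. Section~\ref{pf4} now applies with $p=4$.
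\end{proof}

Next we prove the continuity in (ii). For each $n$, Claim~1 applies with $(H_n,\rho_n,x_n)$ fixed, $\xi=T=1$ and $\eta\to0$. It provides $\eta_n\le1/n$ for which the implied volatility at $x_n$ is within $1/n$ of $\Sigma_{H_n,\rho_n}(x_n)$. Applying Claim~1 to this diagonal sequence, which has $v=0$, gives $\Sigma_{H_n,\rho_n}(x_n)\to\Sigma_{H,\rho}(x)$. Together with \eqref{seq}, this shows that the error in (i) tends to zero along every admissible sequence with $\eps_n\to0$, which proves (i).

It remains to expand $\Sigma_{H,\rho}$; for $H>0$ the result is known \cite{BFGHS}. Comparing with $h=0$, we may restrict \eqref{fz} to $\|h\|_2\le C|x|$. By Lemma~\ref{conv}(iii), the functional there equals $Q_2+Q_3+O(x^4)$, where, with $m=x-\rho\int h$,
\[
Q_2=\frac{\|h\|_2^2}2+\frac{m^2}{2(1-\rho^2)},\qquad
Q_3=-\frac{\rho m\int uh+m^2\int u}{2(1-\rho^2)}.
\]
We have $Q_2\ge x^2/2+\frac12\|h-\rho x\|_2^2$, with equality at $h\equiv\rho x$. On this ball $Q_3$ has Lipschitz constant $O(x^2)$ in $h$. Evaluating $Q_3$ at $h\equiv\rho x$ therefore gives
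\[
I_{H,\rho}(x)=\frac{x^2}2-\frac{\rho x^3}{2(H+1/2)(H+3/2)}+O(x^4),
\]
and the expansion follows.\qed

\renewcommand\refname{Bibliography}
\begin{thebibliography}{99}
\bibitem{AY} H.~Araki and S.~Yamagami, An inequality for Hilbert--Schmidt norm, \emph{Comm. Math. Phys.} 81 (1981).
\bibitem{BFGMS} C.~Bayer, P.~K.~Friz, P.~Gassiat, J.~Martin and B.~Stemper, A regularity structure for rough volatility, \emph{Math. Finance} 30 (2020).
\bibitem{BFG} C.~Bayer, P.~K.~Friz and J.~Gatheral, Pricing under rough volatility, \emph{Quant. Finance} 16 (2016).
\bibitem{BFGHS} C.~Bayer, P.~K.~Friz, A.~Gulisashvili, B.~Horvath and B.~Stemper, Short-time near-the-money skew in rough fractional volatility models, \emph{Quant. Finance} 19 (2019).
\bibitem{BHP} C.~Bayer, F.~A.~Harang and P.~Pigato, Log-modulated rough stochastic volatility models, \emph{SIAM J. Financial Math.} 12 (2021).
\bibitem{BBF} H.~Berestycki, J.~Busca and I.~Florent, Asymptotics and calibration of local volatility models, \emph{Quant. Finance} 2 (2002).
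\bibitem{BD} M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).
\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{DGr} A.~Dunlap and C.~Graham, Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality, arXiv:2308.11850.
\bibitem{DGu} A.~Dunlap and Y.~Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, \emph{Ann. Probab.} 50 (2022).
\bibitem{DE} P.~Dupuis and R.~S.~Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{DS} P.~Dupuis and K.~Spiliopoulos, Large deviations for multiscale diffusion via weak convergence methods, \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{EFGR} O.~El~Euch, M.~Fukasawa, J.~Gatheral and M.~Rosenbaum, Short-term at-the-money asymptotics under stochastic volatility models, \emph{SIAM J. Financial Math.} 10 (2019).
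\bibitem{FFGS} M.~Forde, M.~Fukasawa, S.~Gerhold and B.~Smith, The Riemann--Liouville field and its GMC as $H\to0$, and skew flattening for the rough Bergomi model, \emph{Statist. Probab. Lett.} 181 (2022).
\bibitem{FGS} M.~Forde, S.~Gerhold and B.~Smith, Small-time, large-time and $H\to0$ asymptotics for the rough Heston model, \emph{Math. Finance} 31 (2021).
\bibitem{FZ} M.~Forde and H.~Zhang, Asymptotics for rough stochastic volatility models, \emph{SIAM J. Financial Math.} 8 (2017).
\bibitem{FPSS} J.-P.~Fouque, G.~Papanicolaou, R.~Sircar and K.~S{\o}lna, \emph{Multiscale Stochastic Volatility for Equity, Interest Rate, and Credit Derivatives}, Cambridge University Press, 2011.
\bibitem{FGP} P.~K.~Friz, P.~Gassiat and P.~Pigato, Short-dated smile under rough volatility: asymptotics and numerics, \emph{Quant. Finance} 22 (2022).
\bibitem{F26} M.~Fukasawa, Yet another asymptotic formula for implied volatility, arXiv:2609.13961.
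\bibitem{FT} M.~Fukasawa and R.~Takano, A partial rough path space for rough volatility, \emph{Electron. J. Probab.} 29 (2024).
\bibitem{GJR} J.~Gatheral, T.~Jaisson and M.~Rosenbaum, Volatility is rough, \emph{Quant. Finance} 18 (2018).
\bibitem{GJuR} J.~Gatheral, P.~Jusselin and M.~Rosenbaum, The quadratic rough Heston model and the joint S\&P 500/VIX smile calibration problem, \emph{Risk} (2020).
\bibitem{Gul} A.~Gulisashvili, Time-inhomogeneous Gaussian stochastic volatility models: large deviations and super roughness, \emph{Stochastic Process. Appl.} 139 (2021).
\bibitem{SABR} P.~Hagan, D.~Kumar, A.~Lesniewski and D.~Woodward, Managing smile risk, \emph{Wilmott Magazine} (2002).
\bibitem{HW} M.~Hairer and H.~Weber, Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{JP} A.~Jacquier and A.~Pannier, Large and moderate deviations for stochastic Volterra systems, \emph{Stochastic Process. Appl.} 149 (2022).
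\bibitem{NR} E.~Neuman and M.~Rosenbaum, Fractional Brownian motion with zero Hurst parameter: a rough volatility viewpoint, \emph{Electron. Commun. Probab.} 23 (2018).
\end{thebibliography}

\end{document}
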